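\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{\mathsf{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Conformal dimension one and a random walk on cut points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Carrasco Piaggio's criterion for
conformal dimension one. The required metrics are read off from the limiting
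distribution of a lazy random walk on the local cut points, and no
combinatorial modulus is used. We also shorten the proof of his
characterization, by means of the JSJ splitting, of the hyperbolic groups to
which the criterion applies.
\end{abstract}

\maketitle

\begin{quote}
\footnotesize\textsc{Subject classification}: 30L10, 20F67, 28A78.
\end{quote}

\section{Introduction}

In this note we give simpler proofs of the two main theorems of \cite{Ca2}.
Both concern conformal dimension, an invariant due to Pansu \cite{Pa}, in the
Ahlfors regular form of Bourdon and Pajot \cite{BP}. Two metrics $d$ and
$\theta$ on a set $X$ are \emph{quasisymmetrically equivalent} if, for some
homeomorphism $\eta$ of $[0,\infty)$ and all distinct $x,y,a\in X$,
\[
\frac{\theta(x,a)}{\theta(y,a)}\leq\eta\left(\frac{d(x,a)}{d(y,a)}\right).
\]
The metric $\theta$ is \emph{Ahlfors $p$-regular} if some Borel measure gives
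every $\theta$-ball of radius $t\leq\diam_\theta X$ a mass comparable to $t^p$.
Its Hausdorff dimension is then $p$. The \emph{Ahlfors regular conformal
dimension} $\dim_{AR}X$ is the infimum of the $p$ for which $d$ is
quasisymmetrically equivalent to an Ahlfors $p$-regular metric.

Our spaces have at least two points, so a connected one has
$\dim_{AR}X\geq1$. Equality can be expected when the space is cut apart, at all
locations and scales, by a bounded number of points. The condition below, from
\cite{Ca2}, makes this precise.

\begin{definition}[The UWS condition]\label{def:uws}
A compact connected metric space $X$ satisfies \emph{UWS} (uniformly well
spread local cut points) if there is a constant $C$ with this property: each
ball $B(x,r)$ contains a set of at most $C$ points which meets every connected
set that intersects both $B(x,r/2)$ and $X\setminus\overline B(x,r)$.
\end{definition}

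Two mild assumptions accompany it. The space is \emph{doubling} if each ball is
covered by a bounded number of balls of half the radius. It is \emph{linearly
connected} if, for some $L\geq1$, any two points $x,y$ lie in a continuum of
diameter at most $L\,d(x,y)$.

\begin{theorem}[The criterion, {\cite[Theorem 1.2]{Ca2}}]\label{thm:criterion}
Let $(X,d)$ be compact, doubling and linearly connected, and assume UWS. For
every $p>1$, the metric $d$ is quasisymmetrically equivalent to an Ahlfors
$p$-regular metric. Hence $\dim_{AR}X=1$.
\end{theorem}

Keith and Kleiner had a similar result in unpublished work. The proof in
\cite{Ca2} estimates a combinatorial modulus and then appeals to the theorem,
due to Keith--Kleiner and Carrasco Piaggio \cite{Ca1}, that $\dim_{AR}X$ is the
critical exponent of this modulus. That theorem is where the metrics are built,
by a long construction of weights on a hyperbolic filling; see
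\cite{Kig,Mu,ESS} for later treatments. For quasiconformal trees, to which
Kinneberg \cite{Kin} applied the criterion, Bonk and Meyer \cite{BM} construct
the metrics directly by subdividing the tree into weighted tiles.

Our proof starts from the definitions and quotes no result on conformal
dimension or on doubling measures. A particle makes one move for each scale.
Usually it stays where it is, and with probability of order $\varepsilon$ it
jumps to a nearby cut point of that scale. If $\mu$ is the law of its final
position, then
\[
\mu\bigl(B(x,d(x,y))\bigr)^{1/p}
\]
is comparable to a metric with the required properties. The assumption $p>1$
is used only to ensure that $\varepsilon^{1/p}$ is much larger than
$\varepsilon$.

Deforming a metric by a doubling measure is an idea of David and Semmes
\cite{DS}, used for conformal dimension by Keith and Laakso \cite{KL}. Building
a doubling measure one scale at a time on finite nets goes back to Vol'berg and
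Konyagin \cite{VK}. The geometric reason for dimension one, that many
consecutive annuli around a cut point can be given about the same width, is the
one in \cite{Ca2}; see Remark \ref{rem:why}. What we add is the random walk,
which yields the doubling property, the exact exponent and the lower bound on
distances from a single formula. We do not know of an earlier use of it.

We turn to groups. A compact metric space satisfies \emph{WS} (well spread
local cut points) if for every $\delta>0$ it has a finite subset whose
complement has only components of diameter less than $\delta$. For the boundary
of a one-ended hyperbolic group, WS implies the hypotheses of Theorem
\ref{thm:criterion}, and it can be detected in Bowditch's JSJ splitting
\cite{Bow}.

\begin{theorem}[Groups with the WS property, {\cite[Theorem 1.3]{Ca2}}]
\label{thm:groups}
The boundary of a one-ended hyperbolic group $G$ satisfies WS exactly in the
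following two cases:
\begin{itemize}
\item[(i)] $\partial G$ is a topological circle;
\item[(ii)] every rigid vertex group of the JSJ splitting of $G$ is virtually
free.
\end{itemize}
In both cases $\dim_{AR}\partial G=1$.
\end{theorem}

Carrasco and Mackay \cite{CM} have since computed the conformal dimension of
all hyperbolic groups that split over elementary subgroups in terms of the
vertex groups. Their theorem covers the last assertion, and it also goes through
the critical exponent.

To prove WS we keep an idea of \cite{Ca2}: cut the limit set of a vertex into
small pieces and attach to each piece the branches that hang from it. We do this
once, for a whole finite subtree. This removes the decomposition spaces, the
auxiliary splittings of the vertex groups and the induction along the tree. For
the converse we magnify the boundary at one conical limit point, a standard
technique for convergence groups. This replaces a second JSJ splitting and a
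division into cases.

\subsection*{Outline of the paper}
Section \ref{sec:criterion} contains the whole proof of Theorem
\ref{thm:criterion}. Section \ref{sec:background} lists the standard facts on
hyperbolic groups that we use, Section \ref{sec:halftrees} describes how a
splitting decomposes the boundary, and Section \ref{sec:proofgroups} proves
Theorem \ref{thm:groups}.

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

Fix $p>1$ and rescale so that $\diam X=1$. Balls are open. The constants
implicit in $\lesssim$ and $\asymp$ depend only on $X$ and $p$. For $n\geq0$ put
\[
r_n=10^{-n},\qquad k_n(x,y)=\exp\bigl(-d(x,y)/r_n\bigr).
\]
Note that $k_n(x,y)\geq1/3$ when $d(x,y)\leq r_n$.

\subsection{The cut points}
The UWS condition is used only in the next lemma.

\begin{lemma}\label{lem:nets}
There are a constant $A\geq1$ and finite sets $S_n\subset X$, $n\geq0$, such
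that:
\begin{itemize}
\item[(a)] $\sum_{z\in S_n}k_n(x,z)^{1/2}\leq A$ for every $x\in X$;
\item[(b)] if $E$ is a continuum with $\diam E\geq r_n$ and $x\in E$, then some
$z\in E\cap S_n$ satisfies $3r_{n+1}<d(x,z)<7r_{n+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V$ be a maximal $r_n/20$-separated set. For $v\in V$ let $P_v$ be the set
that UWS provides in $B(v,r_n/10)$, and put $S_n=\bigcup_{v\in V}P_v$. Since $X$
is doubling, the number of points of $S_n$ in $B(x,jr_n)$ is bounded by a
polynomial in $j$ that does not depend on $x$ or $n$. This gives (a).

In (b), the connected set $E$ contains a point $y$ with $d(x,y)=r_n/2$. Choose
$v\in V$ with $d(y,v)<r_n/20$. Then $E$ meets $B(v,r_n/20)$ at $y$ and
$X\setminus\overline B(v,r_n/10)$ at $x$, so it contains a point $z\in P_v$. As
$d(y,z)<3r_n/20$, this point is as required.
\end{proof}

\subsection{The measure}
Since $p>1$, we can choose $\varepsilon>0$ with $A\varepsilon\leq1/4$ and
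$(\varepsilon/3)^{1/p}\geq A\varepsilon$. Then
\begin{equation}\label{eq:key}
(1-A\varepsilon)^{1/p}+(\varepsilon/3)^{1/p}\geq1.
\end{equation}
Define a Markov chain $(Y_n)_{n\geq0}$ in $X$, starting at an arbitrary point,
by the following rule.
\begin{quote}
Given $Y_n=x$, the chain jumps to each $z\in S_n$ with probability
$\varepsilon k_n(x,z)$. With the remaining probability, which is at least
$1-A\varepsilon$, it does not jump and $Y_{n+1}=x$.
\end{quote}
Put
\[
m_n(z)=\PP(Y_n=z),\qquad f_n(y)=\EE\,k_n(Y_n,y).
\]
The probability that step $n$ is a jump to $z\in S_n$ is $\varepsilon f_n(z)$.
Therefore
\begin{equation}\label{eq:atoms}
m_{n+1}(z)\geq(1-A\varepsilon)\,m_n(z)\quad(z\in X),\qquad
m_{n+1}(z)\geq\varepsilon f_n(z)\quad(z\in S_n).
\end{equation}
By the triangle inequality and the definition of $f_n$,
\begin{equation}\label{eq:harnack}
f_n(y)\geq k_n(y,z)f_n(z)\geq k_n(y,z)\,m_n(z)\qquad(y,z\in X).
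\end{equation}

Since $te^{-t}\leq e^{-t/2}$, Lemma \ref{lem:nets}(a) gives
$\EE[d(Y_j,Y_{j+1})\mid Y_j]\leq A\varepsilon r_j\leq r_j/4$. So $Y_n$ converges
almost surely to a random point $Y$, and $\EE[d(Y_n,Y)\mid Y_n]\leq r_n/2$. Let
$\mu$ be the law of $Y$. Markov's inequality shows that
\begin{equation}\label{eq:stay}
\mu(B(z,r_n))\geq m_n(z)/2\qquad(z\in X).
\end{equation}

\begin{lemma}\label{lem:doubling}
We have $\mu(B(y,r_n))\asymp f_n(y)$ for all $y$ and $n$. Moreover $\mu$ is
doubling: $0<\mu(B(y,2r))\lesssim\mu(B(y,r))$ for all $y$ and $r>0$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:nets}(b) with $E=X$ gives $z\in S_n$ with $d(y,z)<7r_{n+1}$. By
\eqref{eq:atoms} and \eqref{eq:harnack}, $m_{n+1}(z)\geq\varepsilon f_n(y)/3$.
Since $B(z,r_{n+1})\subset B(y,r_n)$, it follows from \eqref{eq:stay} and
\eqref{eq:harnack} that
\begin{equation}\label{eq:lower}
\mu(B(y,r_n))\gtrsim f_n(y)\qquad\text{and}\qquad f_{n+1}(y)\gtrsim f_n(y).
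\end{equation}

For the upper bound we follow the expectation of $h(x)=k_n(x,y)^2$ along the
chain. At step $n$ we separate the cases of no jump and of a jump, and use
\eqref{eq:harnack}:
\[
\EE\,h(Y_{n+1})\leq\EE\,h(Y_n)+\varepsilon\sum_{z\in S_n}f_n(z)k_n(z,y)^2
\leq f_n(y)\Bigl(1+\varepsilon\sum_{z\in S_n}k_n(z,y)\Bigr)\leq2f_n(y).
\]
Now let $j>n$ and $s_j=4r_j/r_n<1$. For $x,z\in X$ and $u=d(x,z)/(2r_j)$, the
triangle inequality and convexity give
\[
h(z)/h(x)\leq e^{s_ju}\leq1+s_je^u=1+s_jk_j(x,z)^{-1/2}.
\]
Hence, by Lemma \ref{lem:nets}(a),
\[
\EE[h(Y_{j+1})\mid Y_j=x]
=h(x)+\varepsilon\sum_{z\in S_j}k_j(x,z)\bigl(h(z)-h(x)\bigr)
\leq(1+s_j)\,h(x).
\]
As $\prod_{j>n}(1+s_j)\leq e^{4/9}<2$, letting $j\to\infty$ yields
$\int h\,d\mu\leq4f_n(y)$. On $B(y,r_n)$ we have $h\geq e^{-2}$, so
$\mu(B(y,r_n))\lesssim f_n(y)$.

Together with \eqref{eq:lower}, this gives
$\mu(B(y,r_n))\lesssim\mu(B(y,r_{n+1}))$ for all $n$. Also
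$\mu(B(y,1))\gtrsim f_0(y)\geq1/3$. Thus $\mu$ is doubling.
\end{proof}

\subsection{The metric}
Put $q(x,y)=\mu\bigl(B(x,d(x,y))\cup B(y,d(x,y))\bigr)^{1/p}$. This function is
symmetric, and $q(x,y)^p\asymp\mu(B(x,d(x,y)))$ because $\mu$ is doubling.
Define
\[
\theta(x,y)=\inf\sum_{i=1}^{\ell}q(x_{i-1},x_i),
\]
where the infimum runs over all finite chains $x=x_0,x_1,\ldots,x_\ell=y$. Then
$\theta$ is symmetric, satisfies the triangle inequality, and $\theta\leq q\leq1$.

\begin{lemma}\label{lem:chain}
We have $\theta\gtrsim q$. Thus $\theta$ is a metric and
$\theta(x,y)^p\asymp\mu(B(x,d(x,y)))$.
\end{lemma}

\begin{proof}
Consider a chain from $x$ to $y\neq x$ whose consecutive points are distinct.
Write $d_i=d(x_{i-1},x_i)$ and $q_i=q(x_{i-1},x_i)$. Join $x_{i-1}$ to $x_i$ by
a continuum $J_i$ with $\diam J_i\leq Ld_i$, and let $E=\bigcup_iJ_i$. Choose
$N\geq0$ with $r_N\leq d(x,y)\leq10r_N$, so that $E$ is a continuum of diameter
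at least $r_N$. Set
\[
W_n(z)=\sum_{i\,:\,J_i\cap B(z,r_n)\neq\emptyset}q_i.
\]
We claim that, for a constant $c>0$ independent of the chain,
\begin{equation}\label{eq:claim}
W_n(z)\geq c\,m_n(z)^{1/p}\qquad\text{for all }z\in E\text{ and }n\geq N.
\end{equation}

\smallskip
\noindent\emph{Case 1: $B(z,r_n)$ meets some $J_i$ with
$\diam J_i\geq r_{n+1}$.} Then $B(z,r_n)\subset B(x_i,21Ld_i)$. By
\eqref{eq:stay} and doubling, $m_n(z)\lesssim q_i^p\leq W_n(z)^p$. This fixes
$c$.

Once $r_{n+1}\leq\min_id_i$, every $z\in E$ falls under Case 1. We may
therefore argue by downward induction on $n$, and assume \eqref{eq:claim} at
level $n+1$.

\smallskip
\noindent\emph{Case 2: every $J_i$ that meets $B(z,r_n)$ has diameter less than
$r_{n+1}$.} Take $z'\in E\cap S_n$ with $3r_{n+1}<d(z,z')<7r_{n+1}$. The balls
$B(z,r_{n+1})$ and $B(z',r_{n+1})$ lie in $B(z,r_n)$ and are more than
$r_{n+1}$ apart, so no $J_i$ meets both. By \eqref{eq:atoms} and
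\eqref{eq:harnack}, $m_{n+1}(z)\geq(1-A\varepsilon)m_n(z)$ and
$m_{n+1}(z')\geq(\varepsilon/3)m_n(z)$. The induction hypothesis now gives
\[
W_n(z)\geq W_{n+1}(z)+W_{n+1}(z')
\geq c\,\bigl((1-A\varepsilon)^{1/p}+(\varepsilon/3)^{1/p}\bigr)\,m_n(z)^{1/p},
\]
and \eqref{eq:claim} follows from \eqref{eq:key}.

\smallskip
Finally take $z\in E\cap S_N$ with $d(x,z)<r_N$. By \eqref{eq:atoms},
\eqref{eq:harnack} and Lemma \ref{lem:doubling},
\[
m_{N+1}(z)\geq\varepsilon f_N(x)/3\gtrsim\mu(B(x,r_N))\gtrsim q(x,y)^p.
\]
Hence $\sum_iq_i\geq W_{N+1}(z)\gtrsim q(x,y)$.
\end{proof}

Two routine verifications, as in \cite{DS}, finish the proof.

\smallskip
\noindent\emph{Quasisymmetry.} There are $\alpha,\beta>0$ such that
\[
(r/R)^\beta\lesssim\frac{\mu(B(x,r))}{\mu(B(x,R))}\lesssim(r/R)^\alpha
\qquad(0<r\leq R\leq1).
\]
The left inequality comes from iterating the doubling property. For the right
one, connectedness gives $y$ with $d(x,y)=R/2$. The ball $B(y,R/4)$ lies in
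$B(x,R)\setminus B(x,R/4)$ and carries a definite fraction of the mass of
$B(x,R)$, and again we iterate. By Lemma \ref{lem:chain}, $\theta$ and $d$
therefore define the same topology, and
\[
\frac{\theta(x,a)}{\theta(y,a)}\lesssim\max\{t^{\alpha/p},t^{\beta/p}\},
\qquad\text{where }t=\frac{d(x,a)}{d(y,a)}.
\]

\noindent\emph{Regularity.} Let $D$ be the $\theta$-ball with center $x$ and
radius $t\in(0,1]$. It is not a single point, so we can pick $y\in D$ with
$2d(x,y)>\sup_{w\in D}d(x,w)$. Then
$\mu(D)\leq\mu(B(x,2d(x,y)))\lesssim\theta(x,y)^p\leq t^p$. If $D=X$, then
$\mu(D)=1\geq t^p$. Otherwise let $y'$ be a point of the compact set
$X\setminus D$ that is $d$-closest to $x$. Then
$\mu(D)\geq\mu(B(x,d(x,y')))\gtrsim\theta(x,y')^p\geq t^p$.

So $\theta$ is Ahlfors $p$-regular, and Theorem \ref{thm:criterion} is proved.
\qed

\begin{remark}\label{rem:why}
Here is the picture behind \eqref{eq:key}. An atom keeps a definite part of its
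mass for about $1/\varepsilon$ steps. At each of these steps it passes a
fraction of order $\varepsilon$ to the cut points of the next annulus around
it. A continuum leaving the atom crosses all these annuli, and so collects a
relative length of order $\varepsilon^{-1}\varepsilon^{1/p}$, which is large.
This corresponds to the modulus estimate of \cite[Section 2]{Ca2}, where each
of $m$ annuli receives the weight $1/m$.
\end{remark}

\section{Hyperbolic groups and the WS condition}\label{sec:groups}

Let $G$ be a one-ended hyperbolic group, let $\sC$ be a Cayley graph of $G$, and
give $X=\partial G$ a visual metric $d$ based at $1$. For $H\subset\sC$ we write
$\Lambda(H)$ for the set of accumulation points of $H$ in $X$.

\subsection{Boundaries and the JSJ splitting}\label{sec:background}
We use the following standard facts.

\begin{itemize}
\item[(B1)] $X$ is compact, doubling and linearly connected \cite{BK}. In
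particular it is locally connected, and its connected open subsets are arcwise
connected.

\item[(B2)] There is $L_0\geq1$ such that, for all $x\in X$ and
$0<r\leq\diam X$, some $g\in G$ satisfies $d(gy,gz)\geq d(y,z)/(L_0r)$ for all
$y,z\in B(x,r)$. This is the usual self-similarity of the boundary; see
\cite[Section 2.1]{CM}.

\item[(B3)] Let $H$ be an infinite quasiconvex subgroup, so that $\Lambda(H)$ is
homeomorphic to $\partial H$. This set is totally disconnected if $H$ is
virtually free, and otherwise it contains an arc \cite{BK}. Each
$z\in\Lambda(H)$ is conical: there are $g_n\in H$ and distinct $a,b\in X$ such
that $g_nz\to a$ and $g_ny\to b$ for all $y\in X\setminus\{z\}$. (Let
$g_n^{-1}\in H$ tend to $z$ at bounded distance from a geodesic ray, and pass
to a subsequence.)

\item[(B4)] If $X$ is not a circle, then $G$ acts on its \emph{JSJ tree} $\sT$
minimally, without inversions and with finite quotient
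\cite[Theorems 0.1 and 5.28]{Bow}. The edge stabilizers $G_e$ are two-ended, and
the vertex stabilizers $G_v$ are quasiconvex. A vertex is of two-ended, hanging
Fuchsian or \emph{rigid} type, and $G_v$ is virtually free for the first two
types. The limit set of a rigid vertex group is inseparable: for all
$a,b\in X$, the set $\Lambda(G_v)\setminus\{a,b\}$ lies in one component of
$X\setminus\{a,b\}$.
\end{itemize}
The last property in (B4) is the topological description of the rigid vertices.
It comes from the construction of $\sT$ out of cut pairs (see \cite{Bow,PS}),
and it is also the description adopted in \cite{Ca2}.

\begin{lemma}\label{lem:uniform}
If $X$ satisfies WS, then it satisfies UWS.
\end{lemma}

\begin{proof}
Choose a finite set $P_0$ such that the components of $X\setminus P_0$ have
diameter less than $1/(4L_0)$. It suffices to consider balls $B(x,r)$ with
$r\leq\diam X$. Take $g$ as in (B2) and put $P=B(x,r)\cap g^{-1}P_0$. Suppose
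that a component of $X\setminus P$ meets both $B(x,r/2)$ and
$X\setminus\overline B(x,r)$. By (B1) it contains an arc between these sets,
hence an arc $\gamma\subset B(x,r)$ of diameter at least $r/4$. Then $g\gamma$
avoids $P_0$ and has diameter at least $1/(4L_0)$, a contradiction. So UWS holds
with $C=\#P_0$.
\end{proof}

\subsection{Limit sets of half-trees}\label{sec:halftrees}
Suppose that $X$ is not a circle, and write $\Lambda_v=\Lambda(G_v)$ and
$\Lambda_e=\Lambda(G_e)$. The set $\Lambda_e$ has two points, and it lies in
$\Lambda_v$ for both endpoints $v$ of $e$. The material of this subsection goes
back to \cite[Section 1]{Bow}; we include the short proofs.

Fix a vertex $v_0$ of $\sT$. Let $\phi\colon\sC\to\sT$ be the equivariant map
that sends $g$ to $gv_0$ and each edge linearly onto a segment. It is onto by
minimality, and it maps bounded sets into finite subtrees.

If $t$ is a vertex or the midpoint of an edge, then $\phi^{-1}(t)$ is at finite
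Hausdorff distance from the stabilizer $G_t$. Indeed, this preimage is nonempty
and $G_t$-invariant. Moreover, the translates of the closed unit ball $K$ about
$1$ cover $\sC$, and $gK$ meets $\phi^{-1}(t)$ only if $g^{-1}t\in\phi(K)$,
which confines $g$ to finitely many cosets $G_tg_i$.

The midpoint of an edge $e$ divides $\sT$ into two closed half-trees. Let
$\sM_e$ be the preimage of the midpoint, let $\sC_e$ be the preimage of the
half-tree that does not contain $v_0$, and let $\sC'_e$ be the preimage of the
other one. Put $Z_e=\Lambda(\sC_e)$. For a finite subtree $\sR\ni v_0$, let
$\partial\sR$ be the set of edges with exactly one endpoint in $\sR$, and let
$\Lambda_\sR=\bigcup_{v\in\sR}\Lambda_v$.

\begin{lemma}\label{lem:branches}
With this notation:
\begin{itemize}
\item[(a)] for each $\delta>0$, only finitely many edges have
$\diam Z_e\geq\delta$;
\item[(b)] $X=\Lambda_\sR\cup\bigcup_{e\in\partial\sR}Z_e$;
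\item[(c)] for distinct $e,f\in\partial\sR$, we have
$Z_e\cap\Lambda_\sR=\Lambda_e$ and $Z_e\cap Z_f\subset\Lambda_e$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Each $\sM_e$ is quasiconvex, being at finite distance from a two-ended
subgroup. One constant $\kappa$ works for all of them, since they form finitely
many $G$-orbits. A geodesic with endpoints in $\sC_e$ can leave $\sC_e$ only
along subsegments with endpoints in $\sM_e$. Its distance from $1$ is thus at
least $\dist(1,\sC_e)-\kappa$. By the definition of a visual metric,
$\diam Z_e<\delta$ once $\dist(1,\sC_e)$ is large enough. Finally, a ball about
$1$ maps into a finite subtree containing $v_0$, and it meets $\sC_e$ only if
$e$ belongs to this subtree.

(b) Let $g_0=1,g_1,g_2,\ldots$ be the vertices of a geodesic ray to $x\in X$. If
the image of the ray under $\phi$ visits vertices of $\sR$ at arbitrarily late
times, then $x\in\Lambda(\phi^{-1}(v))=\Lambda_v$ for some $v\in\sR$. Otherwise
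the vertices $\phi(g_n)$ eventually stay beyond a single edge
$e\in\partial\sR$, and $x\in Z_e$.

(c) We have $\Lambda_e=\Lambda(\sM_e)\subset Z_e\cap\Lambda_\sR$. Both
$\Lambda_\sR$ and $Z_f$ lie in $\Lambda(\sC'_e)$, so it remains to show that
$Z_e\cap\Lambda(\sC'_e)\subset\Lambda_e$. If $y_n\in\sC_e$ and $y'_n\in\sC'_e$
tend to the same $x\in X$, then the geodesics $[y_n,y'_n]$ tend to $x$ as well.
Each of them meets $\sM_e$, so $x\in\Lambda_e$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:groups}}\label{sec:proofgroups}
A circle satisfies WS. If $X$ is not a circle, then by (B4) the stated
equivalence follows from the two propositions below. In either case, the
assertion on $\dim_{AR}X$ follows from (B1), Lemma \ref{lem:uniform} and Theorem
\ref{thm:criterion}.

\subsubsection{Virtually free vertex groups give WS}

\begin{proposition}\label{prop:if}
If every $G_v$ is virtually free, then $X$ satisfies WS.
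\end{proposition}

\begin{proof}
Let $\delta>0$. By Lemma \ref{lem:branches}(a), there is a finite subtree
$\sR\ni v_0$ such that $\diam Z_e<\delta$ for all $e\in\partial\sR$. The set
$\Lambda_\sR$ is a finite union of zero-dimensional compact sets, so it is
zero-dimensional by the sum theorem \cite[Chapter II]{HW}. Partition it into
compact sets $Q_1,\ldots,Q_k$ of diameter less than $\delta$.

Let $F$ be the set of edges $e\in\partial\sR$ for which $\Lambda_e$ meets two
different $Q_i$. The $Q_i$ are at positive distance from one another, so $F$ is
finite by Lemma \ref{lem:branches}(a). Put
\[
P=\bigcup_{e\in F}\Lambda_e,\qquad
K_i=Q_i\cup\bigcup\{Z_e: e\in\partial\sR,\ \Lambda_e\subset Q_i\}.
\]
Each $Z_e$ used in $K_i$ meets $Q_i$. Hence $\diam K_i\leq3\delta$, and $K_i$ is
closed by Lemma \ref{lem:branches}(a).

By Lemma \ref{lem:branches}(b), the sets $K_1,\ldots,K_k$ and $Z_e$, $e\in F$,
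form a finite closed cover of $X$. By Lemma \ref{lem:branches}(c), we have
$K_i\cap K_j\subset Q_i\cap Q_j=\emptyset$ for $i\neq j$, and a set $Z_e$ with
$e\in F$ meets the other members of the cover only in $\Lambda_e\subset P$. So
the cover partitions $X\setminus P$ into finitely many relatively closed sets.
Every component of $X\setminus P$ lies in one of them, and therefore has
diameter at most $3\delta$.
\end{proof}

\subsubsection{Any other rigid vertex group rules out WS}

\begin{proposition}\label{prop:onlyif}
If $v$ is rigid and $G_v$ is not virtually free, then $X$ does not satisfy WS.
\end{proposition}

\begin{proof}
By (B3), $\Lambda_v$ contains an arc $\gamma$. Suppose that WS holds, and choose
a finite set $P$ such that all components of $X\setminus P$ have diameter less
than $\diam\gamma$. The set $\gamma\setminus P$ is a finite union of intervals,
and it has the same diameter as $\gamma$. So two consecutive intervals $I$ and
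$J$, with a common endpoint $z\in P$, lie in different components of
$X\setminus P$.

Take $g_n\in G_v$ and $a\neq b$ as in (B3) for the point $z$. The connected sets
$g_n(I\cup\{z\})\subset\Lambda_v$ contain the points $g_nz\to a$, and also
points tending to $b$. For large $n$ there is thus a point $u_n\in g_nI$ with
$d(u_n,a)=d(a,b)/2$. Choose $w_n\in g_nJ$ in the same way. After passing to a
subsequence, $u_n\to u$ and $w_n\to w$, where
$u,w\in\Lambda_v\setminus\{a,b\}$.

Since $v$ is rigid, $u$ and $w$ lie in the same component of
$X\setminus\{a,b\}$. Join them by a path in this component, and add small closed
connected neighborhoods of $u$ and $w$. We obtain a continuum
$K\subset X\setminus\{a,b\}$ that contains $u_n$ and $w_n$ for large $n$. For
each $y\in P$ the sequence $g_ny$ tends to $a$ or to $b$, so $K$ also avoids
$g_nP$ for large $n$. Then $g_n^{-1}K$ is a connected subset of $X\setminus P$
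that meets both $I$ and $J$, a contradiction.
\end{proof}

\end{document}
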